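\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{range}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Levy}{Levy}
\newcommand{\Qa}{\mathbb Q^1_\kappa}
\newcommand{\Qb}{\mathbb Q^2_\kappa}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbf V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
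\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$\kappa$-Miller forcing as a Levy collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be regular and uncountable. We consider the
$\kappa$-Miller forcing in which limits of splitting nodes split and
splitting sets are arbitrary sets of size $\kappa$. We show that if
$2^{<\kappa}<2^\kappa$, then this forcing is equivalent to the Levy
collapse of $2^{2^{<\kappa}}$ to $\omega$. If $2^{<\kappa}=2^\kappa$, the
same holds under each of three further conditions. For
$\kappa=\aleph_1$ the equivalence is a theorem of {\sf ZFC}. We also
weaken the hypothesis of the collapsing theorem of Mildenberger and
Shelah at singular cardinals of uncountable cofinality.
\end{abstract}

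\maketitle

\section{Introduction}

Miller forcing \cite{Mi} can be lifted to an uncountable cardinal
$\kappa$ in several ways. In the version $\Qb$ studied by Mildenberger and
Shelah \cite{MS20}, splitting nodes are closed under limits, but a
splitting set need not contain a club. Their main theorem says that
$\Qb$ collapses $2^\kappa$ to $\omega$ if $\cf(\kappa)>\omega$,
$2^{(\kappa^{<\kappa})}=2^\kappa$, and $\Qa=([\kappa]^\kappa,\supseteq)$
collapses $2^\kappa$ to $\omega$. The last premise requires a
$\kappa$-almost disjoint family of size $2^\kappa$.

We show (Theorem~\ref{main}): For regular uncountable $\kappa$, the
forcing $\Qb$ is equivalent to $\Levy(\aleph_0,2^{2^{<\kappa}})$ as soon
as \emph{one} of the following holds.
\begin{enumerate}
\item[(a)] $2^{<\kappa}<2^\kappa$.
\item[(b)] $2^{<\kappa}=2^{\aleph_0}$.
\item[(c)] $2^{<\kappa}<\kappa^{+\omega}$.
\item[(d)] There is no cardinal $\rho$ with
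$2^{<\kappa}<2^\rho<2^{2^{<\kappa}}$.
\end{enumerate}
Nothing is assumed about $\Qa$ or about almost disjoint families. The
arithmetic premise of \cite{MS20} implies (a), and the cardinal that we
collapse may be larger than $2^\kappa$. It cannot be increased, since it
is the size of the forcing. For $\kappa=\aleph_1$, clause (b) is always
true. For singular $\kappa$ of uncountable cofinality we keep the premise
on $\Qa$ and weaken $2^{(\kappa^{<\kappa})}=2^\kappa$ to
$\kappa^{<\cf(\kappa)}<2^\kappa$ (Theorem~\ref{first}). We do not settle
the case of a regular $\kappa$ at which all of (a) to (d) fail. There we
show only that $\Qb$ adds a surjection from $\kappa$ onto $2^{<\kappa}$
and gives $\kappa$ countable cofinality (Proposition~\ref{rest}).

The proof in \cite{MS20} attaches a different ordinal below $2^\kappa$ to
each condition, and so it needs $|\Qb|=2^\kappa$. Under (a) we use only
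$(2^{<\kappa})^+$ labels, and we arrange that the labels selected by the
generic filter have order type $\omega$. Under (b) to (d) we adapt the
recursion of \cite{MS20}, with large sets of nodes in the role of single
nodes.

Both arguments use a colouring of the nodes by $2^{<\kappa}$ colours such
that every condition has all colours. This has close precedents.
Mildenberger and Shelah proved that club $\kappa$-Miller forcing collapses
$\kappa^{<\kappa}$ to $\kappa$ \cite{MS21}, and they used approachability
and Bernstein sets to obtain diamonds and collapsing functions from
higher Sacks forcing \cite{MS25}. Levine and Mildenberger \cite{LM} proved
failures of countable distributivity for many tree forcings without club
splitting. Under $2^\kappa=\kappa^+$ they also identified a forcing with
perfect binary trees, without closure of splitting, as
$\Levy(\aleph_0,\kappa^+)$.

In the whole paper $\kappa$ is a cardinal of uncountable cofinality and
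\[\lambda=\kappa^{<\cf(\kappa)}.\]
Thus $\lambda=2^{<\kappa}$ for regular $\kappa$. The elements of
$\cN={}^{\kappa>}\kappa$ are called nodes, $\lg(\nu)$ is the length of
$\nu$, and $\trianglelefteq$ is the initial segment relation. Two forcings
are equivalent if their regular open algebras are isomorphic.

\begin{definition}[\cite{MS20}]
\begin{enumerate}
\item $\Qa$ is $[\kappa]^\kappa$, with subsets being stronger.
\item For a tree $p\subseteq\cN$ and $\nu\in p$ let
$\set_p(\nu)=\{i:\nu\cat\la i\ra\in p\}$, and let $p^{\la\nu\ra}$ be the
set of nodes of $p$ comparable with $\nu$. The set of \emph{splitting
nodes} is $\spl(p)=\{\nu\in p:|\set_p(\nu)|=\kappa\}$.
\item $\Qb$ consists of the nonempty trees $p\subseteq\cN$ such that each
node of $p$ has an extension in $\spl(p)$, and each node that is the union
of an increasing sequence in $\spl(p)$ belongs to $\spl(p)$. Subtrees are
stronger.
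\end{enumerate}
\end{definition}

By a condition we mean a member of $\Qb$, unless another forcing is named.
If $p$ is a condition and $\nu\in p$, then $p^{\la\nu\ra}$ is a condition.
Its splitting nodes extend $\nu$, and their lengths are unbounded in
$\kappa$.

\section{Results about $\Qa$ and its powers}

We rely on two known results.

\begin{theorem}[{Shelah \cite[Theorem 0.5]{Sh861}}]\label{861}
Suppose that $\kappa$ is regular or $2^{\cf(\kappa)}<\kappa$. If $\Qa$ has
an antichain of size $\chi$, then $\Qa$ collapses $\chi$ to $\omega$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 26.7]{Je}}]\label{levy}
A forcing of uncountable size $\mu$ that collapses $\mu$ to $\omega$ is
equivalent to $\Levy(\aleph_0,\mu)$.
\end{lemma}

The next lemma is the usual disjoint refinement argument; see \cite{BS}.

\begin{lemma}\label{criterion}
Let $\mu$ be infinite and $|\bP|\leq\mu$. Suppose that $A_n$, $n<\omega$,
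are antichains in $\RO(\bP)$ and that each $p\in\bP$ is compatible with at
least $\mu$ members of some $A_n$. Then $\bP$ collapses $\mu$ to $\omega$.
\end{lemma}

\begin{proof}
By a recursion of length $\mu$, assign injectively to each
$(p,\gamma)\in\bP\times\mu$ a pair $(n,u)$ such that $u\in A_n$ is
compatible with $p$. In the extension, map $n$ to $\gamma$ if this $u$ is
in the generic filter. By density, this partial function is onto $\mu$.
\end{proof}

\begin{lemma}\label{cofinal}
Let $\kappa$ be regular. Then $\Qa$ adds a real. Moreover, there are
$\Qa$-names $\dot F_n$, $n<\omega$, for members of
${}^\kappa\kappa\cap\bV$ with the following properties.
\begin{enumerate}
\item It is forced that $\dot F_n\leq\dot F_{n+1}$ pointwise.
\item For all $a\in[\kappa]^\kappa$ and $g\colon a\to\kappa$ there are
$k<\omega$ and $b\in[a]^\kappa$ such that $b$ decides
$\dot F_0,\dots,\dot F_k$, say as $F_0,\dots,F_k$, and $g<F_k$ on $b$.
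\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la f_\xi:\xi<\mathfrak b_\kappa\ra$ be a sequence of increasing
functions in ${}^\kappa\kappa$ that is strictly increasing and unbounded
modulo bounded sets. Their graphs are $\kappa$-almost disjoint. By
Theorem~\ref{861}, $\Qa$ makes $\mathfrak b_\kappa$ countable, and in
particular it adds a real. Fix a name for an enumeration of the $f_\xi$ in
type $\omega$, and let $\dot F_n$ be the pointwise maximum of its first
$n+1$ terms.

Given $a$ and $g$, some $f_\xi$ exceeds $i\mapsto g(\min(a\setminus i))$
unboundedly often. As $f_\xi$ is increasing, $g<f_\xi$ on a set in
$[a]^\kappa$. Shrink this set so that it decides the position $k$ of
$f_\xi$ in the enumeration and all earlier terms.
\end{proof}

For regular $\kappa$ we fix a $\Qa$-name $\dot r$ for a new element of
${}^\omega2$.

\begin{lemma}\label{power}
Let $\kappa$ be regular, $\rho\geq\kappa$ and $\cf(\rho)>\omega$. Then the
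full support product $(\Qa)^\rho$ collapses $2^\rho$ to $\omega$.
\end{lemma}

\begin{proof}
The product has size $2^\rho$. Let $\dot r_\iota$ be the copy of $\dot r$
in coordinate $\iota$. Let $A_n$ consist of the nonzero Boolean values of
the statements $(\forall\iota<\rho)\,\dot r_\iota(n)=f(\iota)$, for
$f\in{}^\rho2$. Given $\la a_\iota:\iota<\rho\ra$, each $a_\iota$ leaves
some $\dot r(n)$ undecided, and the same $n$ works for $\rho$ many $\iota$.
So $\la a_\iota:\iota<\rho\ra$ is compatible with $2^\rho$ members of
$A_n$. Apply Lemma~\ref{criterion}.
\end{proof}

\section{Colouring the nodes}

In this section $\kappa$ is regular.

\begin{definition}
\begin{enumerate}
\item A node $\eta$ is \emph{closed} if $\rge(\eta)\subseteq\lg(\eta)$. We
let $\cl(\nu,\beta)$ be the longest closed initial segment of $\nu$ of
length at most $\beta$.
\item A nonempty set $\Sigma$ is \emph{codable} if there is
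$c\colon\cN\to\Sigma$ such that for every condition $p$, the function $c$
takes all values in $\Sigma$ on the closed splitting nodes of $p$. We call
$c(\nu)$ the \emph{colour} of $\nu$.
\end{enumerate}
\end{definition}

The node $\cl(\nu,\beta)$ exists because the empty node is closed and
increasing unions of closed nodes are closed. A large entry prevents
further closed initial segments for a long time:
\begin{equation}\label{jump}
\text{if $\eta\cat\la k\ra\trianglelefteq\nu$ and $k\geq\beta$, then
$\cl(\nu,\beta)=\cl(\eta,\beta)$.}
\end{equation}
If $\Sigma$ is codable, then so is each nonempty set of size at most
$|\Sigma|$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\kappa$ is codable.
\item Let $\sigma\geq\kappa$ be codable. Suppose that $c_\zeta$,
$\zeta<\sigma$, are partial functions from $\cN$ to $\Sigma\neq\emptyset$
such that $\bigcup_{\zeta<\sigma}c_\zeta[p]=\Sigma$ for every condition
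$p$. Then $\Sigma$ is codable.
\end{enumerate}
In particular, a union of at most $\kappa$ codable sets is codable.
\end{lemma}

\begin{proof}
(1) Split the ordinals below $\kappa$ of cofinality $\omega$ into
stationary sets $S_\zeta$, $\zeta<\kappa$, and give $\nu$ colour $\zeta$ if
$\lg(\nu)\in S_\zeta$. Given $p$ and $\zeta$, take an elementary submodel
$M$ of a large $H(\Theta)$ with $p\in M$ and
$M\cap\kappa=\delta\in S_\zeta$. Choose an increasing $\omega$-sequence in
$\spl(p)\cap M$ whose lengths are cofinal in $\delta$. Its union is a
closed splitting node of length $\delta$.

(2) Let $c'$ witness that $\kappa\times\sigma$ is codable. If
$c'(\nu)=(\alpha,\zeta)$, let $c(\nu)=c_\zeta(\nu\rest\alpha)$ whenever
this is defined; elsewhere $c$ is arbitrary. Given $p$ and $x\in\Sigma$,
take $\eta\in p$ and $\zeta$ with $c_\zeta(\eta)=x$. There is a closed
$\nu\in\spl(p^{\la\eta\ra})$ with $c'(\nu)=(\lg(\eta),\zeta)$, and then
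$c(\nu)=x$.
\end{proof}

\begin{definition}\label{appr}
Let $\theta<\sigma$ be regular. We call $(\sigma,\theta)$
\emph{approachable} if there are sets $a_\gamma\in[\sigma]^{<\theta}$,
$\gamma<\sigma$, and a stationary $S\subseteq\sigma$ such that each
$\delta\in S$ has a cofinal subset $A_\delta$ of order type $\theta$ all of
whose proper initial segments are in $\{a_\gamma:\gamma<\delta\}$.
\end{definition}

\begin{theorem}[Shelah]\label{420}
Let $\theta<\sigma$ be regular. If $\theta^+<\sigma$ or
$\sigma^{<\theta}=\sigma$, then $(\sigma,\theta)$ is approachable.
\end{theorem}

The first case is the theorem that $I[\sigma]$ contains a stationary set
of ordinals of cofinality $\theta$; see \cite[\S1]{Sh420} or
\cite[\S3]{Ei}. In the second case let the $a_\gamma$ enumerate
$[\sigma]^{<\theta}$. Inside any club we can choose an increasing
$\theta$-sequence in which each term exceeds the index of the set of
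earlier terms, and its supremum is as required.

\begin{lemma}\label{code1}
If $(\kappa,\theta)$ is approachable and $\Sigma$ is codable, then
${}^\theta\Sigma$ is codable.
\end{lemma}

\begin{proof}
Let $c$ witness that $\Sigma$ is codable, and use the notation of
Definition~\ref{appr}. When $\alpha$ is a member of a given set of
ordinals, $\alpha'$ denotes the next member. Let $\lg(\nu)=\delta\in S$.
Call $\alpha\in A_\delta$ \emph{active} if $\nu$ has a closed initial
segment with length in $(\alpha,\alpha']$. If the active points
$\geq\beta$ form an increasing sequence $\la\alpha_\xi:\xi<\theta\ra$, let
\[c_\beta(\nu)=\la c(\cl(\nu,\alpha_\xi')):\xi<\theta\ra.\]
We verify the premise of Lemma~\ref{basic}(2) for the $c_\beta$,
$\beta<\kappa$.

Fix $p$, $x\in{}^\theta\Sigma$ and $\eta_0\in\spl(p)$, and put
$\beta_0=\lg(\eta_0)$. For $\eta\in\spl(p)$, $\xi<\theta$ and
$\alpha<\kappa$ choose a closed node $N(\eta,\xi,\alpha)\in\spl(p)$ of
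colour $x(\xi)$ that extends $\eta\cat\la k\ra$ for some $k\geq\alpha$. Its
closed initial segments that are longer than $\eta$ all have length
$>\alpha$.

For $A\subseteq\kappa$ of order type at most $\theta$ we define the
\emph{run along $A$}. It starts in the state $(\eta_0,0)$ and visits, in
increasing order, those $\alpha\in A\setminus\beta_0$ for which $\alpha'$
exists. Suppose that it reaches $\alpha$ in the state $(\eta,\xi)$. If
$\lg(N(\eta,\xi,\alpha))\leq\alpha'$, then $\alpha$ is \emph{used} and the
state becomes $(N(\eta,\xi,\alpha),\xi+1)$. Otherwise the state is kept. At
limits we take unions in both coordinates, so the first coordinate stays in
$\spl(p)$. Let $(\eta^\gamma,\xi^\gamma)$ be the final state of the run
along $a_\gamma$. The set
\[E=\{\eps<\kappa:(\forall\gamma,\alpha<\eps)\
\lg(N(\eta^\gamma,\xi^\gamma,\alpha))<\eps\}\]
is a club. Choose $\delta\in S$ above $\beta_0$ such that
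$E\cap(\beta,\delta)$ has order type $>\theta$ for every $\beta<\delta$.

We claim that the run along $A_\delta$ uses unboundedly many points.
Otherwise take $\beta\in A_\delta\setminus\beta_0$ with $\alpha'<\beta$ for
all used $\alpha$, and $\gamma<\delta$ with $A_\delta\cap\beta=a_\gamma$.
From $\beta$ on, the state is $(\eta^\gamma,\xi^\gamma)$. By the choice of
$\delta$ there is $\eps\in E\cap\delta$ above $\beta$ and $\gamma$ that is
not a limit point of $A_\delta$. For $\alpha=\max(A_\delta\cap\eps)$ we
have $\beta\leq\alpha<\eps\leq\alpha'$. So $\alpha$ is used, a
contradiction.

Hence the final node $\nu\in p$ of this run has length $\delta$. Consider a
closed proper initial segment of $\nu$ that is longer than $\eta_0$. Either
it was added at a used point $\alpha$ and has length in $(\alpha,\alpha']$,
or it was reached at a limit and its length is a limit point of $A_\delta$.
Thus the active points $\geq\beta_0$ are exactly the used ones, and
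$\cl(\nu,\alpha')$ is the node chosen at the used point $\alpha$. So
$c_{\beta_0}(\nu)=x$.
\end{proof}

For $\kappa=\theta^+$ we may have to use approachability at $\kappa^+$
instead.

\begin{lemma}\label{code2}
If $\kappa^+$ is codable and $\theta<\kappa$ is regular, then ${}^\theta2$
is codable.
\end{lemma}

\begin{proof}
By Theorem~\ref{420} we can fix $a_\gamma$, $S$, $A_\delta$ for
$(\kappa^+,\theta)$. For $A,E\subseteq\kappa^+$ let
$A^E=\{\sup(E\cap\alpha):\alpha\in A,\ E\cap\alpha\neq\emptyset\}$.

\smallskip
$(\ast)_1$ There is a club $E_*$ such that for every club $E$, some limit
point $\delta\in S$ of $E_*$ satisfies $A_\delta^{E_*}\subseteq E$.

This is Shelah's club guessing argument \cite{Shg}. If it fails, choose
decreasing clubs $E_\zeta$, $\zeta<\theta^+$, such that $E_{\zeta+1}$
witnesses the failure of $E_\zeta$. Let $\delta\in S$ be a limit point of
their intersection. For each $\alpha\in A_\delta$, the ordinal
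$\sup(E_\zeta\cap\alpha)$ and the truth of $E_\zeta\cap\alpha=\emptyset$
are eventually constant. So for large $\zeta$ we get
$A_\delta^{E_\zeta}=A_\delta^{E_{\zeta+1}}\subseteq E_{\zeta+1}$, a
contradiction.

\smallskip
Let $\delta\in S$ be a limit point of $E_*$. Then $B=A_\delta^{E_*}$ is
cofinal in $\delta$, and each of its proper initial segments is
$a_\gamma^{E_*}$ for some $\gamma<\delta$. Call the least such $\gamma$ its
index. For $\xi<\theta$ let $\delta_\xi$ be the least member of $B$ that,
for all $\zeta<\xi$, exceeds both $\delta_\zeta$ and the index of
$B\cap(\delta_\zeta+1)$. Then:

\smallskip
$(\ast)_2$ The sequence $\la\delta_\zeta:\zeta\leq\xi\ra$ is definable from
$E_*$, $\la a_\gamma:\gamma<\kappa^+\ra$ and an ordinal below
$\delta_{\xi+1}$.

\smallskip
Let $c$ witness that $\kappa^+$ is codable. Put
\[d(\nu)=\sup\{c(\eta):\eta\trianglelefteq\nu\},\qquad
K(\nu)=\{d(\eta):\eta\trianglelefteq\nu\}.\]
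For $\delta$ as above define $c_\delta(\nu)\in{}^\theta2$ by letting
$c_\delta(\nu)(\xi)=1$ iff $K(\nu)$ meets
$[\delta_{3\xi+1},\delta_{3\xi+2})$. We verify the premise of
Lemma~\ref{basic}(2) for these $\kappa^+$ functions. Fix $p$ and
$x\in{}^\theta2$.

\smallskip
$(\ast)_3$ For each $\eta\in\spl(p)$ there is $\beta(\eta)<\kappa^+$ such
that for every $\gamma<\kappa^+$ there is
$J(\eta,\gamma)\in\spl(p^{\la\eta\ra})$ with $d(J(\eta,\gamma))\geq\gamma$
and $K(J(\eta,\gamma))\cap[\beta(\eta),\gamma)=\emptyset$.

Otherwise there are $\kappa$ disjoint intervals $[\beta,\gamma)$, each of
which meets $K(\nu)$ for all $\nu\in\spl(p^{\la\eta\ra})$ with
$d(\nu)\geq\gamma$. Take such a $\nu$ with colour above all these
intervals. This contradicts $|K(\nu)|<\kappa$.

\smallskip
Fix $\eta_0\in\spl(p)$. Let $\la M_\eps:\eps<\kappa^+\ra$ be a continuous
chain of elementary submodels of a large $H(\Theta)$, each of size
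$\kappa$, with $\eps\subseteq M_\eps$ and with
$x,d,\beta,J,\eta_0,E_*,\la a_\gamma:\gamma<\kappa^+\ra\in M_0$. Apply
$(\ast)_1$ to $\{\eps:M_\eps\cap\kappa^+=\eps\}$ and get $\delta$. Taking
unions at limits, define $\eta_\xi\in\spl(p)$ for $\xi\leq\theta$ by
\[\eta_{\xi+1}=
\begin{cases}
J(\eta_\xi,\delta_{3\xi+1})&\text{if }x(\xi)=1,\\
J(\eta_\xi,\delta_{3\xi+2})&\text{if }x(\xi)=0.
\end{cases}\]
By $(\ast)_2$ we have $\eta_\xi\in M_{\delta_{3\xi+1}}$, so
$\beta(\eta_\xi)<\delta_{3\xi+1}$. If $x(\xi)=1$, then
$\eta_{\xi+1}\in M_{\delta_{3\xi+2}}$, and so
$d(\eta_{\xi+1})\in[\delta_{3\xi+1},\delta_{3\xi+2})$. If $x(\xi)=0$, then
$K(\eta_{\xi+1})$ misses this interval, and all later values of $d$ lie
above it. Hence $c_\delta(\eta_\theta)=x$.
\end{proof}

\begin{proposition}\label{colour}
For every regular uncountable $\kappa$, the cardinal $2^{<\kappa}$ is
codable.
\end{proposition}

\begin{proof}
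By Lemma~\ref{basic} it is enough to show that $2^\theta$ is codable for
each infinite cardinal $\theta<\kappa$. We use induction, so $2^{<\theta}$
is codable. If $\theta$ is singular, then $\cf(\theta)^+<\kappa$ and
$2^\theta=(2^{<\theta})^{\cf(\theta)}$, and Lemma~\ref{code1} applies. It
also applies if $\theta$ is regular and $(\kappa,\theta)$ is approachable.
In the remaining case Theorem~\ref{420} gives $\kappa=\theta^+$ and
$\kappa<\kappa^{<\theta}=\kappa\cdot2^{<\theta}$. Then
$\kappa^+\leq2^{<\theta}$ is codable, and Lemma~\ref{code2} applies.
\end{proof}

\section{Transfer to $\Qb$ when $\lambda<2^\kappa$}

Now $\kappa$ may be singular again. We first describe the ways in which a
condition can be thinned out at all its splitting nodes at once.

\begin{definition}
\begin{enumerate}
\item A \emph{fan at $\nu$} is a function $y$ with
$\dom(y)\in[\kappa]^\kappa$ such that each $y(i)$ is a node extending
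$\nu\cat\la i\ra$. It is a fan \emph{in $p$} if $\rge(y)\subseteq p$.
\item A fan $y'$ at $\nu$ \emph{strengthens} $y$ if
$\dom(y')\subseteq\dom(y)$ and $y(i)\trianglelefteq y'(i)$ for all
$i\in\dom(y')$.
\item A condition $q$ \emph{follows} the fan $y$ at $\nu$ if
$\nu\in\spl(q)$, $\set_q(\nu)\subseteq\dom(y)$, and for each
$i\in\set_q(\nu)$ all extensions of $\nu\cat\la i\ra$ in $q$ are comparable
with $y(i)$.
\end{enumerate}
\end{definition}

\begin{observation}\label{follow}
Let $q$ follow $y$ at $\nu$. Then $y(i)\in q$ for $i\in\set_q(\nu)$, and
every condition $s\subseteq q$ with $\nu\in\spl(s)$ follows $y$. If $q$
also follows $y'$ at $\nu$, then $y$ and $y'$ have a common strengthening.
\end{observation}

\begin{proof}
A sufficiently long extension of $\nu\cat\la i\ra$ in $q$ extends $y(i)$.
The second statement is immediate. For the third, take the longer of $y(i)$
and $y'(i)$ for each $i\in\set_q(\nu)$.
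\end{proof}

The following is a variant of the fusion lemmas in \cite[Section 3]{MS20}.

\begin{lemma}\label{fusion}
Let $p$ be a condition, and for each $\nu\in\spl(p)$ let $y_\nu$ be a fan
at $\nu$ in $p$. Then there is a condition $q\subseteq p$ with
$|\spl(q)|=\lambda$ that follows $y_\nu$ at every $\nu\in\spl(q)$.
\end{lemma}

\begin{proof}
Let $\la\kappa_\alpha:\alpha<\cf(\kappa)\ra$ be an increasing sequence of
ordinals cofinal in $\kappa$. We choose $\nu_t\in\spl(p)$ for
$t\in{}^{\cf(\kappa)>}\kappa$. The node $\nu_{\la\ra}$ is arbitrary, and at
limits we take unions. If $i$ is the $\xi$-th element of $\dom(y_{\nu_t})$,
let $\nu_{t\cat\la\xi\ra}$ be a splitting node of $p$ that extends
$y_{\nu_t}(i)$ and has length at least $\kappa_{\lg(t)}$.

Let $q$ be the downward closure of the set of all $\nu_t$. If $t$ and $t'$
branch off from each other at $u$, then $\nu_t$ and $\nu_{t'}$ do so at
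$\nu_u$. So the splitting nodes of $q$ are exactly the $\nu_t$. The union
of an increasing sequence of them is again some $\nu_t$ or has length
$\kappa$. Hence $q$ is a condition, and it follows the given fans.
\end{proof}

\begin{definition}
A \emph{labelling with alphabet $Z$} consists of sets $W_\nu(j,z)$ of fans
at $\nu$, for $\nu\in\cN$, $j<\lambda^+$ and $z\in Z$, that are closed
under strengthening and satisfy the following.
\begin{enumerate}
\item[(L1)] $W_\nu(j,z)\cap W_\nu(j,z')=\emptyset$ for $z\neq z'$.
\item[(L2)] If $y\in W_\nu(j,z)$, then there are only finitely many $j'<j$
such that $y$ has a strengthening in $\bigcup_{z'\in Z}W_\nu(j',z')$.
\item[(L3)] If $p$ is a condition and $\nu\in\spl(p)$, then for all
sufficiently large $j<\lambda^+$, each of the sets $W_\nu(j,z)$, $z\in Z$,
contains a fan in $p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{transfer}
Suppose that there is a labelling with alphabet $Z$. Let $\cH$ be a set of
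functions from $\cN$ to $Z$ such that no two of them agree on all splitting
nodes of any condition. Then $\Qb$ forces that $\cH$ is countable.
\end{lemma}

\begin{proof}
For $j<\lambda^+$ and $h\in\cH$, call a condition $q$ \emph{$(j,h)$-good}
if at each $\nu\in\spl(q)$ it follows a fan from $W_\nu(j,h(\nu))$. This
property passes to stronger conditions.

\smallskip
$(\ast)_1$ If $q$ is both $(j,h)$-good and $(j,h')$-good, then $h=h'$.

Indeed, by Observation~\ref{follow} and (L1), $h$ and $h'$ agree on
$\spl(q)$.

\smallskip
$(\ast)_2$ For each $h\in\cH$, the conditions that are $(j,h)$-good for
some $j$ are dense.

Let $p$ be given. By Lemma~\ref{fusion} we may assume $|\spl(p)|=\lambda$.
So one $j<\lambda^+$ is large enough in (L3) for all $\nu\in\spl(p)$.
Choose fans $y_\nu\in W_\nu(j,h(\nu))$ in $p$ and apply Lemma~\ref{fusion}.

\smallskip
Let $G$ be generic. Let $\Gamma$ be the set of $j$ such that $G$ contains a
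$(j,h)$-good condition for some $h$. By $(\ast)_1$ this $h$ is determined
by $j$, and by $(\ast)_2$ the resulting map $\Gamma\to\cH$ is onto. It
remains to show the following, which implies that $\Gamma$ has order type
at most $\omega$.

\smallskip
$(\ast)_3$ $\Gamma\cap j$ is finite for every $j\in\Gamma$.

Otherwise some $(j,h)$-good $q_0$ forces that $\Gamma\cap j$ is infinite.
In $\bV$ choose, by recursion on $n$, nodes $\nu_n\in\spl(q_n)$, distinct
ordinals $j_n<j$, and conditions $q_{n+1}\subseteq q_n^{\la\nu_n\ra}$ such
that $q_{n+1}$ is $(j_n,h_n)$-good for some $h_n$. Then
$\nu_n\trianglelefteq\nu_{n+1}$. Since $\cf(\kappa)>\omega$, the union
$\nu$ of the $\nu_n$ is a node, and so it is a splitting node of every
$q_n$. Let $q_0$ follow $y\in W_\nu(j,h(\nu))$. Then $q_{n+1}$ follows both
$y$ and a member of $W_\nu(j_n,h_n(\nu))$. By Observation~\ref{follow}, $y$
has a strengthening in $W_\nu(j_n,h_n(\nu))$ for every $n$. This
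contradicts (L2).
\end{proof}

If $\Qa$ collapses enough, a label can be put into the domain of a fan.

\begin{lemma}\label{label1}
Suppose that $\lambda<2^\kappa$ and that $\Qa$ collapses $2^\kappa$ to
$\omega$. Then there is a labelling with alphabet $2^\kappa$.
\end{lemma}

\begin{proof}
By Lemma~\ref{levy}, $\Qa$ is equivalent to the forcing
${}^{\omega>}(\lambda^+\times2^\kappa)$. Let $\dot\tau$ be the
corresponding $\Qa$-name for the generic $\omega$-sequence. Put a fan $y$
at $\nu$ into $W_\nu(j,z)$ if there is a finite sequence $\varrho$, all of
whose entries have first coordinate $<j$, such that
$\dom(y)\Vdash\varrho\cat\la(j,z)\ra\triangleleft\dot\tau$.

Then $(j,z)$ is forced to be the earliest entry with first coordinate
$\geq j$, which gives (L1). Each $j'$ as in (L2) must be the first
coordinate of an entry of $\varrho$. For (L3), take a finite sequence
$\varrho$ that is stronger than $\set_p(\nu)$ in $\RO(\Qa)$, and let $j$ be
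above all its first coordinates. For each $z$, some
$b\in[\set_p(\nu)]^\kappa$ forces
$\varrho\cat\la(j,z)\ra\triangleleft\dot\tau$. The fan
$\la\nu\cat\la i\ra:i\in b\ra$ is as required.
\end{proof}

For regular $\kappa$ we can put the label into the values of the fan. The
domain then only tells us where to read it. Locating information in a tree
by an unbounded family is an idea from Simon's work on Sacks forcing
\cite{Si}.

\begin{lemma}\label{label2}
Suppose that $\kappa$ is regular and $\lambda<2^\kappa$. Then there is a
labelling with alphabet $2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{colour}, let $c$ witness that
${}^{\kappa>}2\cup\{\star\}$ is codable, where $\star$ is a new symbol.
Choose distinct $x_{j,z}\in{}^\kappa2$ for $j<\lambda^+$ and $z<2$. Let the
$\dot F_n$ be as in Lemma~\ref{cofinal}.

A fan $y$ \emph{shows $(j,z)$ at $n$} if $\dom(y)$ decides $\dot F_n$, say
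as $F_n$, and for all $i\in\dom(y)$,
\[\lg(y(i))\geq F_n(i)\quad\text{and}\quad
c\bigl(\cl(y(i),F_n(i))\bigr)=x_{j,z}\rest i.\]
It is \emph{blank at $n$} if none of its strengthenings shows a pair at
$n$. Both properties pass to strengthenings. Since $\dom(y)$ is unbounded,
$y$ shows at most one pair at $n$. Put a fan $y$ at $\nu$ into $W_\nu(j,z)$
if for some $n$ it shows $(j,z)$ at $n$, and at each $\ell<n$ it is blank
or shows a pair with first coordinate $<j$.

This $n$ is the first place at which $y$ shows a pair with first coordinate
$\geq j$, so (L1) holds. Suppose that a strengthening of $y$ is in
$W_\nu(j',z')$ with witness $\ell$, where $j'<j$. Then $\ell<n$. As $y$ is
not blank at $\ell$, it already shows $(j',z')$ there. This gives (L2).

For (L3), let $\nu\in\spl(p)$.

\smallskip
$(\oplus)_1$ We find a lower bound for $j$. For $i\in\set_p(\nu)$ choose a
closed $\eta_i\in\spl(p)$ of colour $\star$ that extends $\nu\cat\la i\ra$.
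By Lemma~\ref{cofinal} there are $m$ and $a\in[\set_p(\nu)]^\kappa$ such
that $a$ decides $\dot F_0,\dots,\dot F_m$ as $F_0,\dots,F_m$ and
$\lg(\eta_i)<F_m(i)$ for $i\in a$. For $\ell\leq m$ let
$u_\ell(i)=c(\cl(\eta_i,F_\ell(i)))$. After shrinking $a$ finitely many
times, one of the following holds for each $\ell\leq m$:
\begin{itemize}
\item there is a pair $(j_\ell,z_\ell)$ with
$u_\ell(i)=x_{j_\ell,z_\ell}\rest i$ for all $i\in a$;
\item no pair satisfies this equation for $\kappa$ many $i\in a$.
\end{itemize}
Let $j<\lambda^+$ be any ordinal above the finitely many $j_\ell$, and let
$z<2$.

\smallskip
$(\oplus)_2$ We find a place for the label. For $i\in a$ and $\beta<\kappa$
choose a closed $\eta_{i,\beta}\in\spl(p)$ of colour $x_{j,z}\rest i$ that
extends $\eta_i\cat\la k\ra$ for some $k\geq\beta$. By regularity there is
$g(i)\in(F_m(i),\kappa)$ such that $\lg(\eta_{i,\beta})<g(i)$ for all
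$\beta<g(i)$. Apply Lemma~\ref{cofinal} to $a$ and $g$. On the resulting
set, the finite sequence of decided values $F_\ell(i)$ passes $g(i)$ at
some step after $m$. Shrink the set so that this step does not depend on
$i$. We get $n\geq m$ and $b\in[a]^\kappa$ deciding
$\dot F_0,\dots,\dot F_{n+1}$ such that
\[F_n(i)<g(i)\leq F_{n+1}(i)\quad\text{for all }i\in b.\]

\smallskip
$(\oplus)_3$ We define the fan. For $i\in b$ let
$\eta'_i=\eta_{i,F_n(i)}$. Its length is less than $F_{n+1}(i)$. Choose
$y(i)\in p$ of length at least $F_{n+1}(i)$ that extends
$\eta'_i\cat\la k\ra$ for some $k\geq F_{n+1}(i)$. By \eqref{jump},
\[\cl(y(i),F_{n+1}(i))=\eta'_i,\qquad
\cl(y(i),F_\ell(i))=\cl(\eta_i,F_\ell(i))\quad(\ell\leq n).\]
So $y$ shows $(j,z)$ at $n+1$. At $\ell\leq m$ it shows $(j_\ell,z_\ell)$
or is blank. At $\ell\in(m,n]$ it is blank, because the node read there is
$\eta_i$, which has colour $\star$. Hence $y\in W_\nu(j,z)$.
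\end{proof}

\begin{theorem}\label{first}
Suppose that $\cf(\kappa)>\omega$ and $\kappa^{<\cf(\kappa)}<2^\kappa$.
\begin{enumerate}
\item If $\kappa$ is regular, then $\Qb$ collapses $2^{2^{<\kappa}}$ to
$\omega$.
\item If $\Qa$ collapses $2^\kappa$ to $\omega$, then so does $\Qb$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $c\colon\cN\to\lambda$ be given by Proposition~\ref{colour}.
Use Lemmas~\ref{label2} and~\ref{transfer} with
$\cH=\{X\circ c:X\in{}^\lambda2\}$. For (2), use Lemmas~\ref{label1}
and~\ref{transfer} with the constant functions.
\end{proof}

\section{Transfer to $\Qb$ when $\lambda=2^\kappa$}

In this section $\kappa$ is regular. If $\lambda=2^\kappa$, there are only
$\lambda$ fans, too few for a labelling. We therefore spread each label
over a large set of nodes. First we show how to avoid $\lambda$ conditions
at once.

\begin{definition}
For $n<\omega$ let $D_n$ be the set of conditions $p$ such that
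$\set_p(\nu)$ decides $\dot r(n)$ for every $\nu\in\spl(p)$.
\end{definition}

Each $D_n$ is open, and it is dense by Lemma~\ref{fusion}.

\begin{lemma}\label{avoid}
For every condition $p$ there is $n<\omega$ with the following property.
If $R\subseteq D_n$ and $|R|\leq\lambda$, then some condition
$q\subseteq p$ is incompatible with all members of $R$.
\end{lemma}

\begin{proof}
There are $n$ and $\eta\in\spl(p)$ such that $p^{\la\eta'\ra}\notin D_n$
whenever $\eta\trianglelefteq\eta'\in p$. Otherwise we could choose
increasing $\eta_n\in\spl(p)$ with $p^{\la\eta_{n+1}\ra}\in D_n$. For their
union $\nu$, the set $\set_p(\nu)$ would decide every $\dot r(n)$, although
$\dot r$ is a name for a new real.

Fix such $n$ and $\eta$. Since $D_n$ is open, for every $s\in D_n$ each
node of $p$ above $\eta$ has an extension in $p\setminus s$. Let
$R=\{s_\gamma:\gamma<\lambda\}$, and let $c\colon\cN\to\lambda$ be given by
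Proposition~\ref{colour}. For $\nu\in\spl(p^{\la\eta\ra})$ choose a fan
$y_\nu$ at $\nu$ with range in $p\setminus s_{c(\nu)}$. Let
$q\subseteq p^{\la\eta\ra}$ be given by Lemma~\ref{fusion}. Every condition
$q'\subseteq q$ has a splitting node $\nu$ of any given colour $\gamma$. By
Observation~\ref{follow} it contains some $y_\nu(i)$, and so
$q'\not\subseteq s_\gamma$.
\end{proof}

The sets that carry the labels will be branch sets of small trees inside
the conditions. To keep them apart, we let each branch record the
construction of the whole tree, as is done in Shelah's black box
constructions.

\begin{lemma}\label{sites}
Suppose that $\lambda=2^\kappa$, that $\theta<\kappa$ is an infinite
cardinal, and that $\rho=2^\theta\geq\kappa$. Let $T\subseteq{}^{\theta>}2$
be a tree with $\rho$ branches of length $\theta$ and with
$2^{|T|}\leq\lambda$. Then there is a family $\cE$ of pairwise disjoint
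sets of nodes, each of size $\rho$, such that for every condition $p$ some
$e\in\cE$ is included in $\spl(p)$.
\end{lemma}

\begin{proof}
There are $\lambda^{|T|}=2^{\kappa\cdot|T|}=\lambda$ partial functions from
$T$ to $\cN$. Let $c$ witness that the set of these is codable. Call
$\pi\colon T\to\cN$ \emph{self-coding} if it preserves $\triangleleft$ and
incomparability, and for every $t\in T$,
\[c(\pi(t))=\pi\rest\{u\in T:\lg(u)<\lg(t)\}.\]
Let $L_\pi$ be the set of nodes $\bigcup_{\alpha<\theta}\pi(x\rest\alpha)$,
where $x$ is a branch of $T$ of length $\theta$. Then $|L_\pi|=\rho$.

For every condition $p$ there is a self-coding $\pi\colon T\to\spl(p)$,
constructed level by level. At a successor level, first pass to distinct
immediate successors of the image of the preceding node. At a limit level,
first take the union of the earlier images, which is in $\spl(p)$. Then, as
at the root, extend to a splitting node of the required colour. For this
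$\pi$ we have $L_\pi\subseteq\spl(p)$.

If $\nu\in L_\pi$, then $\pi$ is the union of the colours of $\theta$
initial segments of $\nu$. So each node lies in $L_\pi$ for at most
$\kappa^\theta=\rho$ self-coding maps $\pi$. Join $\pi$ and $\pi'$ by an
edge if $L_\pi\cap L_{\pi'}\neq\emptyset$. The connected components of this
graph have size at most $\rho$. In each component, a recursion of length
$\rho$ gives pairwise disjoint sets $e_\pi\in[L_\pi]^\rho$. Let $\cE$ be
the family of all $e_\pi$.
\end{proof}

The use of a fresh ordinal at each step of the next proof is taken from
\cite[Section 3]{MS20}.

\begin{lemma}\label{recursion}
Suppose that the premises of Lemma~\ref{sites} hold and that
$2^\rho=2^\lambda$. Then $\Qb$ collapses $2^\lambda$ to $\omega$.
\end{lemma}

\begin{proof}
Let $\mu=2^\lambda$, and let $\cE$ be as in Lemma~\ref{sites}. Note that
$|\cE|\leq\lambda$. By Lemma~\ref{power}, for each $e\in\cE$ there is a
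$(\Qa)^e$-name $\dot\tau_e$ for a surjection from $\omega$ onto $\mu$. Let
$\la T_\alpha:\alpha<\mu\ra$ list every condition $\mu$ times. By recursion
on $\alpha<\mu$ we choose $\gamma_\alpha<\mu$, finite sequences
$\varrho_{\alpha,e}$ for those $e\in\cE$ that are included in
$\spl(T_\alpha)$, a number $n_\alpha$, and conditions
$p_\alpha\subseteq q_\alpha\subseteq T_\alpha$.

\smallskip
$(\oplus)_1$ Choose $\gamma_\alpha$ outside the ranges of all
$\varrho_{\beta,e}$ with $\beta<\alpha$. This excludes at most
$|\alpha|\cdot\lambda<\mu$ ordinals.

\smallskip
$(\oplus)_2$ For each $e\in\cE$ with $e\subseteq\spl(T_\alpha)$, strengthen
$\la\set_{T_\alpha}(\nu):\nu\in e\ra$ to some $\la b_\nu:\nu\in e\ra$ that
forces $\varrho_{\alpha,e}\triangleleft\dot\tau_e$, where
$\gamma_\alpha\in\rge(\varrho_{\alpha,e})$. The sets $e$ are disjoint, so
Lemma~\ref{fusion} gives $q_\alpha\subseteq T_\alpha$ such that
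$\set_{q_\alpha}(\nu)\subseteq b_\nu$ whenever $\nu\in\spl(q_\alpha)$ and
$b_\nu$ is defined. There is at least one such $e$. Hence the ordinals
$\gamma_\alpha$ are pairwise distinct.

\smallskip
$(\oplus)_3$ There are at most $\lambda$ ordinals $\beta<\alpha$ such that
$p_\beta$ is compatible with $q_\alpha$.

To see this, let $s\subseteq p_\beta\cap q_\alpha$ be a condition, and take
$e\in\cE$ with $e\subseteq\spl(s)$. Then $\la\set_s(\nu):\nu\in e\ra$
forces both $\varrho_{\beta,e}$ and $\varrho_{\alpha,e}$ to be initial
segments of $\dot\tau_e$. Only the second contains $\gamma_\alpha$, so it
extends the first. Thus $\gamma_\beta$ belongs to
$\bigcup_e\rge(\varrho_{\alpha,e})$, a set of size at most $\lambda$.

\smallskip
$(\oplus)_4$ Let $n_\alpha$ be given by Lemma~\ref{avoid} for $q_\alpha$.
By $(\oplus)_3$ we can choose $p_\alpha\subseteq q_\alpha$ in
$D_{n_\alpha}$ that is incompatible with every $p_\beta$ such that
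$\beta<\alpha$ and $n_\beta=n_\alpha$.

\smallskip
Now each $A_n=\{p_\alpha:n_\alpha=n\}$ is an antichain, listed without
repetition. For any condition $p$ there are $\mu$ ordinals $\alpha$ with
$p_\alpha\subseteq p$. Since $\cf(\mu)>\omega$, there are $\mu$ of them
with the same $n_\alpha$. Lemma~\ref{criterion} finishes the proof.
\end{proof}

\begin{theorem}\label{second}
Suppose that $\kappa$ is regular, $2^{<\kappa}=2^\kappa$, and one of the
clauses {\rm(b), (c), (d)} of the introduction holds. Then $\Qb$ collapses
$2^{2^{<\kappa}}$ to $\omega$.
\end{theorem}

\begin{proof}
Since $\cf(2^\kappa)>\kappa$, there is a least $\theta_*<\kappa$ with
$2^{\theta_*}=\lambda$. It suffices to find an infinite $\theta<\kappa$
with $2^{2^\theta}=2^\lambda$ and a tree $T\subseteq{}^{\theta>}2$ with
$2^\theta$ branches of length $\theta$ and $2^{|T|}\leq\lambda$. For then
$2^{2^\theta}>2^\kappa$, so $2^\theta>\kappa$, and Lemma~\ref{recursion}
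applies.

Under (b), take $\theta=\omega$ and $T={}^{\omega>}2$.

Under (c), take $\theta=\theta_*$. Here $\lambda$ is a successor cardinal
above $\kappa$, so $2^{<\theta}<\lambda$. Let $T\subseteq{}^{\theta>}2$ be
a tree of least size $\sigma$ with $\lambda$ branches of length $\theta$.
Suppose that $\sigma>\kappa$. Then $\sigma$ is regular and
$\theta<\sigma<\lambda$. Write $T$ as an increasing union of $\sigma$
subtrees of size $<\sigma$. Each branch is a branch of one of them, so one
of them has $\lambda$ branches. This contradicts minimality. Hence
$|T|\leq\kappa$ and $2^{|T|}\leq\lambda$.

Under (d), let $\theta\leq\theta_*$ be the least infinite cardinal with
$2^{2^\theta}>\lambda$. Then $2^{2^\theta}=2^\lambda$ by (d). For
$T={}^{\theta>}2$ we have
$2^{|T|}=\prod_{\alpha<\theta}2^{2^{|\alpha|}}\leq\lambda^\theta=\lambda$.
\end{proof}

\section{The Levy collapse and $\kappa$-Cohen reals}

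\begin{theorem}\label{main}
Let $\kappa$ be regular and uncountable, and assume one of the following.
\begin{enumerate}
\item[(a)] $2^{<\kappa}<2^\kappa$.
\item[(b)] $2^{<\kappa}=2^{\aleph_0}$.
\item[(c)] $2^{<\kappa}<\kappa^{+\omega}$.
\item[(d)] There is no cardinal $\rho$ with
$2^{<\kappa}<2^\rho<2^{2^{<\kappa}}$.
\end{enumerate}
Then $\Qb$ is equivalent to $\Levy(\aleph_0,2^{2^{<\kappa}})$ and adds a
$\kappa$-Cohen real.
\end{theorem}

\begin{proof}
By Theorems~\ref{first} and~\ref{second}, $\Qb$ collapses $2^\lambda$ to
$\omega$. Its size is at most $2^\lambda$, and no smaller forcing makes
$2^\lambda$ countable. So Lemma~\ref{levy} applies. The $\kappa$-Cohen
forcing of $\bV$ has at most $2^\lambda$ dense subsets in $\bV$. In the
extension these are countably many, and some filter meets them all.
\end{proof}

\begin{corollary}
In {\sf ZFC}, $\mathbb Q^2_{\aleph_1}$ is equivalent to
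$\Levy(\aleph_0,2^{2^{\aleph_0}})$.
\end{corollary}

For example, this covers all models of $2^{\aleph_0}=2^{\aleph_1}$, in which
the arithmetic premise of \cite{MS20} fails. It also shows that
$\mathbb Q^1_{\aleph_1}$ and $\mathbb Q^2_{\aleph_1}$ are not equivalent
when $2^{\aleph_1}<2^{2^{\aleph_0}}$.

For a singular strong limit $\kappa$, the collapse of $2^\kappa$ is among
the statements in the abstract of \cite{MS20}. However, such a $\kappa$ has
$\kappa^{<\kappa}=2^\kappa$, so it does not satisfy the premise
$2^{(\kappa^{<\kappa})}=2^\kappa$ of the main theorem there.
Theorem~\ref{first} does apply.

\begin{corollary}
If $\kappa$ is a singular strong limit cardinal of uncountable cofinality,
then $\Qb$ is equivalent to $\Levy(\aleph_0,2^\kappa)$.
\end{corollary}

\begin{proof}
Here $\lambda=\kappa$. The branches of ${}^{\kappa>}2$ give an antichain of
size $2^\kappa$ in $\Qa$. By Theorems~\ref{861} and~\ref{first}(2), $\Qb$
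collapses $2^\kappa$ to $\omega$. By Lemma~\ref{fusion}, the conditions
with $\kappa$ splitting nodes are dense. There are at most $2^\kappa$ of
them, so Lemma~\ref{levy} applies to this dense set.
\end{proof}

Theorem~\ref{main} leaves open the regular $\kappa\geq\aleph_2$ for which
\[\max(2^{\aleph_0},\kappa^{+\omega})<2^{<\kappa}=2^\kappa<2^\rho<2^{2^\kappa}
\quad\text{for some }\rho.\]
We do not know whether $\Qb$ must collapse $2^\kappa$ to $\omega$ in this
situation. The following holds regardless of cardinal arithmetic.

\begin{proposition}\label{rest}
For every regular uncountable $\kappa$, the forcing $\Qb$ adds a surjection
from $\kappa$ onto $(2^{<\kappa})^{\bV}$ and forces $\cf(\kappa)=\omega$.
\end{proposition}

\begin{proof}
Let $G$ be generic, and let $g\colon\kappa\to\kappa$ be the branch common
to all members of $G$. Its proper initial segments are in $\bV$. With $c$
from Proposition~\ref{colour}, the map $\alpha\mapsto c(g\rest\alpha)$ is
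onto $\lambda$ by density.

By a theorem of Jech and Prikry, the ideal $[\kappa]^{<\kappa}$ is not
precipitous; see \cite[Chapter 22]{Je}. It is isomorphic to its restriction
to any set of size $\kappa$. So $\Qa$ forces that the generic ultrapower is
ill-founded. Let $\dot f_n$, $n<\omega$, be $\Qa$-names for ground model
functions from $\kappa$ to the ordinals that are strictly decreasing in
this ultrapower. Let $D'_n$ be the set of conditions $p$ such that for each
$\nu\in\spl(p)$, the set $\set_p(\nu)$ decides $\dot f_n$ and
$\dot f_{n+1}$, and the decided functions satisfy $f_{n+1}<f_n$ everywhere
on $\set_p(\nu)$. This set is open, and it is dense by Lemma~\ref{fusion}.

In $\bV[G]$ choose $p_n\in G\cap D'_n$ with $p_{n+1}\subseteq p_n$. The set
$C_n=\{\alpha<\kappa:g\rest\alpha\in\spl(p_n)\}$ is closed, and it is
unbounded by density. Suppose that $\kappa$ has uncountable cofinality in
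$\bV[G]$. Then there is $\alpha\in\bigcap_nC_n$. The sets
$\set_{p_n}(g\rest\alpha)$ are decreasing, so they decide the $\dot f_n$
consistently, say as $f_n$. They all contain $g(\alpha)$. Hence
$\la f_n(g(\alpha)):n<\omega\ra$ is a strictly decreasing sequence of
ordinals, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B.~Balcar and P.~Simon, \emph{Disjoint refinement}, Handbook
of Boolean Algebras, Vol.~2, North-Holland, 1989.

\bibitem{Ei} T.~Eisworth, \emph{Successors of singular cardinals}, Handbook
of Set Theory, Springer, 2010.

\bibitem{Je} T.~Jech, \emph{Set Theory}, third millennium edition,
Springer, 2003.

\bibitem{LM} M.~Levine and H.~Mildenberger, \emph{Distributivity and
minimality in perfect tree forcings for singular cardinals},
arXiv:2110.03648.

\bibitem{MS20} H.~Mildenberger and S.~Shelah, \emph{A version of
$\kappa$-Miller forcing}, Arch. Math. Logic \textbf{59} (2020), 879--892;
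arXiv:1802.07986.

\bibitem{MS21} H.~Mildenberger and S.~Shelah, \emph{Higher Miller forcing
may collapse cardinals}, J. Symb. Log. \textbf{86} (2021).

\bibitem{MS25} H.~Mildenberger and S.~Shelah, \emph{Forcing diamond and
applications to iterability}, arXiv:2504.08390.

\bibitem{Mi} A.~W.~Miller, \emph{Rational perfect set forcing}, Axiomatic
Set Theory, Contemp. Math. \textbf{31}, Amer. Math. Soc., 1984, 143--159.

\bibitem{Sh420} S.~Shelah, \emph{Advances in cardinal arithmetic}, Finite
and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355--383.

\bibitem{Shg} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University
Press, 1994.

\bibitem{Sh861} S.~Shelah, \emph{Power set modulo small, the singular of
uncountable cofinality}, J. Symbolic Logic \textbf{72} (2007), 226--242.

\bibitem{Si} P.~Simon, \emph{Sacks forcing collapses $\mathfrak c$ to
$\mathfrak b$}, Comment. Math. Univ. Carolin. \textbf{34} (1993), 707--710.

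\end{thebibliography}

\end{document}
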